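\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp weight bounds for the minimization of hypersurfaces}
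\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $F \in \Z[x_0,\ldots,x_n]$ be a form of degree~$d$. If $F$ is not minimal at
  a prime~$p$, then it can be improved by a unimodular transformation followed by
  a substitution $x_j \mapsto p^{w_j} x_j$. Let $b(n,d)$ be the least bound on the
  weights~$w_j$ that suffices for all~$F$. Elsenhans and Stoll showed that
  $b(n,d) \le 2nd^{n-1}$ and conjectured that $b(n,d) \le d^{n-1}$.
  We prove their conjecture for all $n$ and~$d$, and we show that it is
  asymptotically optimal in every dimension: $b(n,d) \sim d^{n-1}$ as $d \to \infty$.

  When the degree is fixed, the conjectured bound is exponentially too large.
  We show that $(d-1)^{n-4} \le b(n,d) \le 10^5 (d-1)^{n+1}$ for all $n \ge 1$
  and $d \ge 2$, which determines the order of magnitude of~$b(n,d)$ in every degree.
\end{abstract}

\maketitle

\section{Introduction}

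A hypersurface over~$\Q$ has many integral equations, and for computations one
prefers an equation whose invariants are as small as possible. Finding such an
equation is known as \emph{minimization}. Koll\'ar~\cite{Kollar} showed that this
can be done one prime at a time, by repeatedly changing coordinates and
multiplying the variables by powers of the prime. To turn this into an algorithm,
one has to know how large these powers can be. In this paper we determine their
size asymptotically when the dimension is fixed, and up to a constant factor when
the degree is fixed.

We use the notation of Elsenhans and Stoll~\cite{ES}. Let $n, d \ge 1$, and let
$p$ be a prime. A \emph{form} will be a homogeneous polynomial
$F \in \Z[x_0,\ldots,x_n]$ of degree~$d$, and $v_p(F)$ is the least valuation of
a coefficient of~$F$. We write ${}^T F = F([x_0,\ldots,x_n] \cdot T)$ for a
matrix~$T$. The identity matrix is~$E$, the sum of the entries of a vector~$w$
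is~$\Sigma w$, and $\one = [1,\ldots,1]$.

\begin{Definition} \label{D:complete}
  A \emph{weight vector} is an element $w \in \Z_{\ge 0}^{n+1}$. Given in addition
  $T \in \GL(n+1,\Z)$, a form~$F$ is \emph{unstable} (at~$p$) for $(T,w)$ if
  \[ v_p\bigl(({}^T F)(p^{w_0} x_0, \ldots, p^{w_n} x_n)\bigr) \ge e(w) \,,
     \qquad \text{where} \quad
     e(w) = \Bigl\lfloor \frac{d}{n+1} \Sigma w \Bigr\rfloor + 1 \,. \]
  A set~$S$ of weight vectors is \emph{complete} if every form that is unstable
  for some pair $(T,w)$ is unstable for a pair $(T',w')$ with $w' \in S$.
  We let $b(n,d)$ be the least integer such that the weight vectors with all
  entries $\le b(n,d)$ form a complete set.
\end{Definition}

We omit $p$ from the notation, since none of our bounds depends on it.
A form with a nonvanishing invariant is minimal at~$p$ precisely when it is not
unstable for any pair; see \cite[\S1]{ES}. We refer to~\cite{SW} for an
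interpretation in terms of the Bruhat--Tits building.

Koll\'ar asked whether $b(n,d)$ is finite \cite[1.9]{Kollar}. Elsenhans showed that
it is (see the account in \cite[\S1]{ES}), and Elsenhans and Stoll obtained the
explicit bounds
\begin{equation} \label{E:ES}
  b(2,d) \le d \qquad\text{and}\qquad
  b(n,d) \le \frac{2n}{\gcd(d,n+1)} \, d^{n-1} \quad \text{for $n \ge 2$}
\end{equation}
\cite[Theorems 1.6 and~1.7]{ES}. To our knowledge, these have not been improved
since. On the basis of computations, they proposed the following.

\begin{Conjecture}[{\cite[Conjecture~1.5]{ES}}] \label{Conj}
  We have $b(n,d) \le d^{n-1}$ for all $n$ and~$d$.
\end{Conjecture}

Our first result proves this in a stronger form.

\begin{Theorem} \label{ThmConj}
  For all $n, d \ge 1$, the weight vectors with $0 = w_0 \le w_1 \le \ldots \le w_n$ and
  \[ \sum_{0 \le j < n/2} (w_{n-j} - w_j) \le d^{n-1} \]
  form a complete set. In particular, Conjecture~\ref{Conj} is true.
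\end{Theorem}

See Section~\ref{S:conj} for the proof. The next result, which is proved in
Section~\ref{S:dim}, says that there is no dimension in which the bound can be
lowered by a constant factor.

\begin{Theorem} \label{ThmDim}
  For every fixed $n \ge 1$, we have
  \[ \lim_{d \to \infty} \frac{b(n,d)}{d^{n-1}} = 1 \,. \]
\end{Theorem}

When $n$ is large compared with~$d$, however, the correct base of the exponential
is $d-1$.

\begin{Theorem} \label{ThmDeg}
  For all $n \ge 1$ and $d \ge 2$, we have
  \[ (d-1)^{n-4} \le b(n,d) \le 10^5 \, (d-1)^{n+1} \,. \]
\end{Theorem}

For cubics, for example, $b(n,3)$ has the exact order~$2^n$, whereas
\eqref{E:ES} gives $O(n 3^n)$. The two inequalities are proved in
Sections \ref{S:deglower} and~\ref{S:degupper}. We have not tried to optimize the
constant~$10^5$. We do not determine $b(n,d)$ up to an absolute constant when $n$
and~$d$ both vary; see Question~\ref{Q:uniform}.

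The upper bounds are attained without changing the matrix~$T$, up to a permutation
of the variables. So they are bounds for the dominance relation of \cite[\S3]{ES},
which is our starting point. The lower bounds allow for arbitrary changes of~$T$,
and they remain valid if one considers only smooth hypersurfaces
(Remark~\ref{R:smooth}). As in~\cite{ES}, one can replace $\Z$ and~$p$ by a
principal ideal domain and a prime element; the proofs of the three theorems
are the same.

Several of our tools have precedents. The order relation of Section~\ref{S:indec}
is the one that defines Graver bases~\cite{Graver}. The proof of
Theorem~\ref{ThmConj} combines a rounding argument with the classical pigeonhole
bound for zero-sum sequences; such sequences are used in~\cite{HKW} to bound Hilbert
bases of simplicial cones. Cutting the space of weights into cones and estimating
their rays by determinants is the method of \cite[\S5]{ES}. What we add to it in
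Section~\ref{S:degupper} is that cones of large dimension have exceptionally short
rays. Exponential lower bounds for related quantities over~$\mathbb C$ were obtained,
also from sparse forms, by Derksen and Makam~\cite{DM} (degrees of invariants) and
by Franks and Reichenbach~\cite{FR} (distances of moment polytopes from the origin).

\section{Indecomposable weights} \label{S:indec}

It is convenient to combine a weight vector and its exponent~$e(w)$ into a single
lattice point. Let $J = \{i \in \Z_{\ge 0}^{n+1} : \Sigma i = d\}$ be the set of
exponent vectors of the monomials of degree~$d$, and let
\[ \Lambda = d \Z^{n+1} + \Z \one
           = \{y \in \Z^{n+1} : y_0 \equiv y_1 \equiv \ldots \equiv y_n \bmod d\} \,. \]
This lattice has index~$d^n$ in~$\Z^{n+1}$. For $y \in \R^{n+1}$ and $i \in J$, we
set $y(i) = \langle i, y \rangle/d$. Note that $y(i)$ is a weighted average of the
entries of~$y$, and that it is an integer when $y \in \Lambda$.

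\begin{Definition}
  For $g, y \in \Lambda$, we write $g \preceq y$ if for every $i \in J$, the
  number~$g(i)$ lies in the closed interval with endpoints $0$ and~$y(i)$.
  A nonzero $y \in \Lambda$ is \emph{indecomposable} if $g \preceq y$ implies
  $g \in \{0, y\}$.
\end{Definition}

\begin{Lemma} \label{L:sum}
  Every nonzero $y \in \Lambda$ is a sum of indecomposable vectors $g \preceq y$.
\end{Lemma}

\begin{proof}
  The relation $\preceq$ is transitive, and $g \preceq y$ implies $y - g \preceq y$.
  The entries of~$y$ are among the numbers~$y(i)$, so $g \preceq y$ also implies
  $\|y\|_1 = \|g\|_1 + \|y-g\|_1$. The claim follows by induction on~$\|y\|_1$.
\end{proof}

To $y \in \Lambda$ we associate the weight vector
$w(y) = \bigl(y - (\min_j y_j) \one\bigr)/d$.

\begin{Proposition} \label{P:complete}
  If a form~$F$ is unstable for $(T,w)$, then it is unstable for $(T, w(g))$ with
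  some indecomposable $g \in \Lambda$.
\end{Proposition}

\begin{proof}
  Write ${}^T F = \sum_{i \in J} a_i x^i$ and set $y = dw - e(w) \one \in \Lambda$.
  Then $\Sigma y < 0$, and the assumption says that $v_p(a_i) + y(i) \ge 0$ for all
  $i \in J$. By Lemma~\ref{L:sum}, there is an indecomposable $g \preceq y$ with
  $\Sigma g < 0$. Since $g(i) \ge \min\{0, y(i)\}$ and $v_p(a_i) \ge 0$, we have
  $v_p(a_i) + g(i) \ge 0$ for all~$i$.

  Now write $g = d w(g) - c \one$ with $c \in \Z$. Then
  $v_p(a_i) + \langle i, w(g) \rangle \ge c$ for all~$i$. The inequality
  $\Sigma g < 0$ means that $c > \frac{d}{n+1} \Sigma w(g)$, so $c \ge e(w(g))$.
\end{proof}

A permutation of the weights can be absorbed into~$T$, and it preserves
indecomposability. So the vectors~$w(y)$, for $y$ indecomposable with
$y_0 \le \ldots \le y_n$, form a complete set.

\section{Proof of Theorem~\ref{ThmConj}} \label{S:conj}

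The idea is to walk from $0$ to~$y$ in~$\Z^{n+1}$, staying close to the straight
line. If the walk is long, then it visits some coset of~$\Lambda$ twice, and the part
between the two visits can be split off from~$y$.

\begin{Proposition} \label{P:l1}
  If $y \in \Lambda$ is indecomposable, then $\|y\|_1 \le d^n$.
\end{Proposition}

\begin{proof}
  Let $M = \|y\|_1$ and assume that $M > d^n$. We choose
  $0 < \theta_0, \ldots, \theta_n < 1$ such that the $M$~numbers
  \[ \frac{k - \theta_j}{|y_j|} \qquad (0 \le j \le n, \; 1 \le k \le |y_j|) \]
  are distinct; they lie strictly between $0$ and~$1$. For $0 \le t \le 1$, we define
  $P(t) \in \Z^{n+1}$ by
  \[ P(t)_j = \operatorname{sign}(y_j) \, \bigl\lfloor t |y_j| + \theta_j \bigr\rfloor \,. \]
  Each time $t$ passes one of the numbers above, exactly one entry of~$P(t)$ moves
  away from zero by one unit. So $P(t)$ runs through points
  $0 = P_0, P_1, \ldots, P_M = y$ with $\|P_l - P_k\|_1 = |l-k|$.

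  Since $M > (\Z^{n+1} : \Lambda)$, two of the points $P_0, \ldots, P_{M-1}$ are
  congruent modulo~$\Lambda$. This gives $0 \le t < t' \le 1$ such that
  $g = P(t') - P(t) \in \Lambda$ and $0 < \|g\|_1 < M$. Let $\tau = t' - t$.
  Up to sign, $g_j - \tau y_j$ is the difference of two fractional parts, so
  $|g_j - \tau y_j| < 1$ for all~$j$. Taking weighted averages, we obtain
  \[ |g(i) - \tau y(i)| < 1 \qquad \text{for all $i \in J$.} \]
  Here $g(i)$ and~$y(i)$ are integers and $0 \le \tau \le 1$, so $g(i)$ lies between
  $0$ and~$y(i)$. Hence $g \preceq y$ and $g \notin \{0, y\}$, a contradiction.
\end{proof}

Now let $y$ be indecomposable with $y_0 \le \ldots \le y_n$, and let $w = w(y)$.
Then $w_0 = 0$ and
\[ d \sum_{0 \le j < n/2} (w_{n-j} - w_j) = \sum_{0 \le j < n/2} (y_{n-j} - y_j)
     \le \|y\|_1 \le d^n \,. \]
Together with Proposition~\ref{P:complete}, this proves Theorem~\ref{ThmConj}.

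\begin{Example}
  For plane cubics, the weight vector $[0,2,3]$ comes from $y = [-6,0,3]$. Any
  $g \preceq y$ satisfies $g_1 = 0$ and $g_0 + 2 g_2 = 0$, and $g_2 \in \{0,3\}$.
  So $y$ is indecomposable, and we have equality in Proposition~\ref{P:l1}.
\end{Example}

\section{Changing coordinates} \label{S:coord}

A weight vector that is needed in one coordinate system may become unnecessary in
another; see \cite[Example~3.3]{ES}. To prove lower bounds, we use forms for which
this cannot happen. The following lemma is an elementary instance of Kempf's
principle~\cite{Kempf} that the symmetries of a point restrict the one-parameter
subgroups that have to be tested.

\begin{Lemma} \label{L:torus}
  Let $\emptyset \neq I \subseteq J$. Assume that there is $\omega \in \Q^{n+1}$ with
  pairwise distinct entries such that $\langle i, \omega \rangle$ has the same
  value~$c$ for all $i \in I$, and that $c > \frac{d}{n+1} \Sigma \omega$.
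  Then there is a weight vector~$w$ with entries $\le b(n,d)$ such that
  \[ \langle i, w \rangle \ge e(w) \qquad \text{for all $i \in I$.} \]
\end{Lemma}

\begin{proof}
  Let $F = \sum_{i \in I} x^i$. Clearing denominators in~$\omega$ and adding a multiple
  of~$\one$, we obtain a weight vector for which $F$ is unstable, with $T = E$.
  So $F$ is unstable for some $(T,w')$, where $w'$ has entries $\le b(n,d)$.

  We denote reduction mod~$p$ by a bar and define linear forms over~$\F_p$ by
  $[l_0, \ldots, l_n] = [x_0, \ldots, x_n] \cdot \bar T^{-1}$. Instability implies that
  $\bar F$ lies in the $\F_p$-span~$U$ of the products
  $l^i = l_0^{i_0} \cdots l_n^{i_n}$ with $i \in J$ and $\langle i, w' \rangle \ge e(w')$.
  The space~$U$ does not change when we add to~$l_j$ a multiple of~$l_k$, where
  $k \neq j$ and $w'_k \ge w'_j$.

  For a nonzero polynomial~$f$, let $\ini(f)$ be the sum of its terms of least
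  $\omega$-weight. As the entries of~$\omega$ are distinct, $\ini(l_j)$ is a multiple
  of a single variable~$x_{\sigma(j)}$. By Gaussian elimination, treating the~$l_j$ in
  order of decreasing~$w'_j$, we can assume that $\sigma$ is a permutation.
  Then $\ini(l^i)$ is a multiple of $\prod_j x_{\sigma(j)}^{i_j}$. These monomials are
  distinct for distinct~$i$, so they cannot cancel. Hence for every nonzero $f \in U$,
  all monomials in~$\ini(f)$ are of this form with $\langle i, w' \rangle \ge e(w')$.
  Since $\bar F = \ini(\bar F)$, the vector given by $w_{\sigma(j)} = w'_j$ has the
  required property.
\end{proof}

\begin{Remark} \label{R:smooth}
  The proof uses only that $F$ is unstable and that $\bar F = \sum_{i \in I} x^i$.
  Both properties are preserved when we add $p^M G$ to~$F$, where $M$ is large and $G$
  is any form. For suitable~$G$, the resulting hypersurface is smooth over~$\Q$. So the
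  lower bounds below also hold if Definition~\ref{D:complete} is restricted to smooth
  hypersurfaces.
\end{Remark}

\section{Proof of Theorem~\ref{ThmDim}} \label{S:dim}

We always have $b(n,d) \ge 1$, since $x_0^d$ is unstable, but not for the zero vector.
Together with Theorem~\ref{ThmConj}, this settles the case $n = 1$, and for $n \ge 2$
it remains to prove the lower bound.

We will apply Lemma~\ref{L:torus} to $n$ monomials whose exponents are close to those of
$x_1^d, \ldots, x_{n-1}^d$ and $(x_0 x_n)^{d/2}$, and whose convex hull misses the
barycenter of~$J$ by as little as possible. They are provided by the following
approximation result. Much more precise statements of this kind are
known~\cite{Maucourant}, but there is a short direct proof of what we need.

\begin{Lemma} \label{L:approx}
  Let $A$ be a real $n \times n$ matrix of rank $n-1$, let $q \ge 1$ be an integer and
  let $\eps > 0$. For all sufficiently large~$t$, there is $G \in \GL(n,\Z)$ with
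  $G \equiv E \bmod q$ and $\|G/t - A\| < \eps$.
\end{Lemma}

\begin{proof}
  Write $A = PXQ$ with $P, Q \in \GL(n,\R)$, where $X$ is the upper triangular nilpotent
  Jordan block. The last row and the first column of~$X$ vanish, so we can rescale the
  last column of~$P$ and the first row of~$Q$ to achieve $\det P = \det Q = 1$.
  Choose a prime $\ell \equiv 1 \bmod q$. The group $\SL(n,\R)$ is generated by elementary
  matrices, and $q \Z[1/\ell]$ is dense in~$\R$. So after an arbitrarily small change
  of~$A$, we can assume that $P, Q \in \SL(n, \Z[1/\ell])$ and $P \equiv Q \equiv E \bmod q$.

  By integral row and column operations, we write $P = G_1 B_1$ and $Q = B_2 G_2$, where
  $G_1, G_2 \in \GL(n,\Z)$ and $B_1, B_2$ are upper triangular with positive diagonal
  entries. These entries are units in $\Z[1/\ell]$, hence powers of~$\ell$. Therefore
  $B_1 B_2$ is congruent mod~$q$ to an integral upper triangular matrix~$U$ with ones on the
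  diagonal. The matrix $S = B_1 X B_2$ is strictly upper triangular, and $A = G_1 S G_2$. Let
  \[ G = G_1 \bigl(U + q \lfloor tS/q \rfloor\bigr) G_2 \,, \]
  where we round entry by entry. Then $G \in \GL(n,\Z)$, $G \equiv PQ \equiv E \bmod q$,
  and $G - tA$ is bounded as $t \to \infty$.
\end{proof}

We fix $n \ge 2$, a number $0 < \eps < 1$ and a residue class mod~$n+1$. It is enough to show that
$b(n,d) > (1-\eps) d^{n-1}$ for all large~$d$ in this class. Let
\[ H = \{x \in \R^{n+1} : \Sigma x = 0\} \,, \qquad R = H \cap \Z^{n+1} \,, \qquad
   \beta = \frac{1}{n+1} \one \,. \]
The set $Z = \{i - d\beta : i \in \Z^{n+1}, \Sigma i = d\}$ is a coset of~$R$ in~$H$
that depends only on the residue class of~$d$. It generates a lattice
$\Gamma \supseteq R$, and $\Gamma/R$ is cyclic, of order~$q$, say.

We note that $Z$ contains a basis of~$\Gamma$. Indeed, there is a basis
$u_1, \ldots, u_n$ of~$\Gamma$ such that $q u_1, u_2, \ldots, u_n$ is a basis of~$R$.
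Then $Z = k u_1 + R$ with $k$ coprime to~$q$. Choose integers with $k k' - q q' = 1$ and set
$u'_1 = k u_1 + q' u_2 \in Z$ and $u'_2 = q u_1 + k' u_2 \in R$. Then
$u'_1, u'_1 + u'_2, u'_1 + u_3, \ldots, u'_1 + u_n$ is a basis as required.

We compute determinants on~$H$ in the coordinates $x_1, \ldots, x_{n-1}, x_0$, which
identify $R$ with~$\Z^n$. For $\alpha = (\alpha_1, \ldots, \alpha_n) \in H^n$ and $x \in H$,
let $\Delta_k(\alpha, x)$ be the determinant of~$\alpha$ with $\alpha_k$ replaced by~$x$,
and let $\Phi(\alpha, x) = \sum_k \Delta_k(\alpha, x)$. Cramer's rule says that
\begin{equation} \label{E:Cramer}
  \det(\alpha) \, x = \sum_{k=1}^n \Delta_k(\alpha, x) \, \alpha_k \,.
\end{equation}
Let $\ee_0, \ldots, \ee_n$ be the standard basis of~$\R^{n+1}$, and set $u = \ee_0 - \ee_n$.
We consider the following open conditions on~$\alpha$.
\begin{enumerate}[\upshape(a)]
  \item All entries of all the vectors $\alpha_k + \beta$ are positive.
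  \item $\Delta_k(\alpha, u) > 0$ for all~$k$, and $\Phi(\alpha, u) > 1 - \eps$.
  \item $\Phi(\alpha, \ee_j - \ee_l) \neq 0$ for all $j \neq l$.
\end{enumerate}

\begin{Lemma} \label{L:target}
  There is $\alpha \in H^n$ of rank $n-1$ that satisfies {\upshape(a)}, {\upshape(b)}
  and~{\upshape(c)}.
\end{Lemma}

\begin{proof}
  We begin with $\alpha_k = \ee_k - \beta$ for $1 \le k < n$ and
  $\alpha_n = (\ee_0 + \ee_n)/2 - \beta$. Then
  \[ \Delta_n(\alpha, u) = \det\Bigl(\delta_{jk} - \frac{1}{n+1}\Bigr)_{1 \le j,k < n}
                         = \frac{2}{n+1} \,, \]
  and $\alpha_1 + \ldots + \alpha_{n-1} + 2 \alpha_n = 0$. So the rank is $n-1$, and
  \eqref{E:Cramer} gives $\Delta_k(\alpha, u) = 1/(n+1)$ for $k < n$. Hence
  $\Phi(\alpha, u) = 1$. After multiplying $\alpha$ by a number slightly less than~$1$, we
  have (a) and~(b). For a tuple of rank $n-1$ satisfying~(b), the kernel of the linear form
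  $\Phi(\alpha, \cdot)$ is the hyperplane spanned by~$\alpha$. We apply an automorphism
  of~$H$ close to the identity that moves this hyperplane off the finitely many vectors
  $\ee_j - \ee_l$. Then (c) holds as well.
\end{proof}

We express the~$\alpha_k$ in terms of a basis of~$\Gamma$ contained in~$Z$ and apply
Lemma~\ref{L:approx} to the resulting matrix, with $t = d$. Since $q \Gamma \subseteq R$,
we obtain for every large~$d$ in our residue class a basis $v = (v_1, \ldots, v_n)$
of~$\Gamma$ that is contained in~$Z$ and such that $v/d$ satisfies (a), (b) and~(c).
By~(a), the vectors $i^{(k)} = v_k + d\beta$ are in~$J$. Since $\det(v) = \pm 1/q$, equation
\eqref{E:Cramer} becomes
\begin{equation} \label{E:expand}
  x = \pm q \sum_{k=1}^n \Delta_k(v, x) \, v_k \qquad \text{for all $x \in H$.}
\end{equation}

Let $\omega \in H \cap \Q^{n+1}$ be the vector with $\langle v_k, \omega \rangle = 1$ for
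all~$k$. Then $\langle i^{(k)}, \omega \rangle = 1$ and $\Sigma \omega = 0$. By
\eqref{E:expand} and~(c), we have
$\omega_j - \omega_l = \pm q \Phi(v, \ee_j - \ee_l) \neq 0$ for $j \neq l$.
So Lemma~\ref{L:torus} applies to $I = \{i^{(1)}, \ldots, i^{(n)}\}$. It gives a weight
vector~$w$ with entries $\le b(n,d)$ such that
\[ \langle v_k, w \rangle = \langle i^{(k)}, w \rangle - \frac{d}{n+1} \Sigma w > 0
   \qquad \text{for all~$k$.} \]
As $q v_k$ is integral, we even have $q \langle v_k, w \rangle \ge 1$. Using
\eqref{E:expand} and~(b), we conclude that
\[ b(n,d) \ge |w_0 - w_n| = q \sum_{k=1}^n \Delta_k(v, u) \langle v_k, w \rangle
          \ge \Phi(v, u) = d^{n-1} \Phi(v/d, u) > (1 - \eps) d^{n-1} \,. \]
This finishes the proof.

\section{Proof of Theorem~\ref{ThmDeg}: the lower bound} \label{S:deglower}

From now on, we write $D = d - 1$. Since $b(n,d) \ge 1$, we can assume that $d \ge 3$ and
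$n \ge 5$. Let $s = n-2$ if $d \ge 4$ and $s = n-3$ if $d = 3$. We rename the variables
after~$x_s$ as $X$, $Y$ and (when $d = 3$)~$Z$. We take for~$I$ the set of exponent vectors of
\[ F = x_0^d + \sum_{j=1}^{s-1} x_j^D x_{j+1} + G \,, \]
and we set $\omega_0 = 0$ and $\omega_j = d (-D)^{j-s}$ for $1 \le j \le s$. The form~$G$ and
the remaining entries of~$\omega$ are as follows.
\[ \renewcommand{\arraystretch}{1.4}
   \begin{array}{c|c|c}
     d & G & \omega_{s+1}, \ldots, \omega_n \\ \hline
     3 & x_s X Y + X Z^2 + x_0 Y Z & -2, \; -1, \; 1 \\
     \text{even} & x_s X^{d/2-1} Y^{d/2} + x_0 x_s^{d-3} X^2
       & -\frac{d(d-3)}{2}, \; \frac{d^2-5d+2}{2} \\
     \text{odd}, \ge 5 & x_s^2 X^{(d-3)/2} Y^{(d-1)/2} + x_0 x_s^{d-5} X^3 Y
       & -\frac{d^2-6d+1}{2}, \; \frac{d^2-8d+3}{2}
   \end{array} \]
In each case one checks directly that
\begin{enumerate}[\upshape(i)]
  \item all monomials of~$F$ have $\omega$-weight zero, and
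        $\omega_{s+1} + \ldots + \omega_n = -D$;
  \item the product of the monomials of~$G$, with the first one taken twice, is
        $x_0 x_s^D (x_{s+1} \cdots x_n)^d$.
\end{enumerate}

The entries of~$\omega$ are pairwise distinct. To see this, note that
$\omega_1, \ldots, \omega_{s-1}$ are distinct and are not integers. So we need only compare
the integers $0$, $d$ and $\omega_{s+1}, \ldots, \omega_n$. This is clear for $d = 3$.
For even~$d$, we have $\omega_{s+1} < 0$, and $\omega_{s+1} \equiv 0$,
$\omega_{s+2} \equiv 1 \bmod d/2$. For odd $d \ge 5$, we have $2\omega_{s+1} \equiv -1$ and
$2\omega_{s+2} \equiv 3 \bmod d$.

For every vector~$y$, we have the identity
\begin{equation} \label{E:chain}
  d \sum_{j=1}^s y_j = y_1 + D y_s + \sum_{j=1}^{s-1} \delta_j \,,
  \qquad \text{where $\delta_j = D y_j + y_{j+1}$.}
\end{equation}
With $y = \omega$ and~(i), it shows that $\Sigma \omega = \omega_1/d \neq 0$. So
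Lemma~\ref{L:torus} applies, with $\omega$ or~$-\omega$. Let $w$ be the resulting weight
vector, and set $y = dw - e(w) \one$. Then $\Sigma y \le -1$, and
$\langle i, y \rangle \ge 0$ for all $i \in I$. The latter gives $y_0 \ge 0$,
$\delta_j \ge 0$ and, by~(ii),
\[ y_0 + D y_s + d (y_{s+1} + \ldots + y_n) \ge 0 \,. \]
Combining this with~\eqref{E:chain}, we find that
$-d \ge d \Sigma y \ge y_1 + \sum_j \delta_j$. In particular $y_1 < 0$, and
\[ |y_s| = \Bigl|(-D)^{s-1} y_1 + \sum_{j=1}^{s-1} (-D)^{s-1-j} \delta_j\Bigr|
     \ge D^{s-1} \Bigl(|y_1| - \sum_{j=1}^{s-1} \delta_j\Bigr) \ge d D^{s-1} \,. \]
Since $y_1 < 0 \le y_0$, two entries of~$y$ differ by at least~$|y_s|$. So two entries
of~$w$ differ by at least~$D^{s-1}$, and $b(n,d) \ge D^{s-1} \ge D^{n-4}$.

\section{Proof of Theorem~\ref{ThmDeg}: the upper bound} \label{S:degupper}

By Proposition~\ref{P:complete}, we have to bound the entries of an indecomposable
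vector~$y$.

We first deal with $d = 2$. Assume that $\mu = \|y\|_\infty \ge 3$. Let
$g_j = 2 \operatorname{sign}(y_j)$ if $|y_j| = \mu$, and $g_j = 0$ otherwise. In the latter
case $|y_j| \le \mu - 2$, since all entries of~$y$ have the same parity. It follows that
$g_j + g_k$ lies between $0$ and $y_j + y_k$ for all $j$ and~$k$. So $g \preceq y$, a
contradiction. Hence $\mu \le 2$, which gives $b(n,2) \le 2$.

For the rest of this section, we assume that $D = d - 1 \ge 2$.

\begin{Definition}
  Let $\CL$ be the set of nonzero linear forms $\sum_j c_j x_j$ with $c_j \in \Z$ and
  $\sum_j |c_j| \le d$. For $a \in \R^{n+1}$, we set
  \[ C(a) = \{x \in \R^{n+1} : L(x) \ge 0 \text{ for all $L \in \CL$ with $L(a) \ge 0$}\} \,. \]
\end{Definition}

This is a polyhedral cone that contains~$a$ and lies in an orthant. A form $L \in \CL$ that
vanishes at~$a$ vanishes on all of~$C(a)$. If $x \in C(a)$, then $C(x) \subseteq C(a)$.
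The key result is as follows.

\begin{Proposition} \label{P:short}
  Let $a \neq 0$ and $r = \dim C(a)$. Then $C(a)$ contains a nonzero integral vector~$g$ with
  \[ \|g\|_\infty \le 200 \, D^n \exp\Bigl(-\frac{1}{11} \sqrt{r/D}\Bigr) \,. \]
\end{Proposition}

We first show how this implies the theorem. Let $y$ be indecomposable, and set
$a = a^{(0)} = y/d$. As long as $a^{(k)} \neq 0$, we choose $g^{(k)} \in C(a^{(k)})$ as in
Proposition~\ref{P:short}, and we let $\lambda_k \ge 0$ be maximal such that
$a^{(k+1)} = a^{(k)} - \lambda_k g^{(k)} \in C(a^{(k)})$. By maximality, some $L \in \CL$
vanishes at~$a^{(k+1)}$, but not at~$g^{(k)}$. So the dimensions of the cones~$C(a^{(k)})$
decrease strictly, and we obtain a finite sum $a = \sum_k \lambda_k g^{(k)}$ with all
$g^{(k)} \in C(a)$.

If $\lambda_k > 1$, then $g^{(k)}$ and $a - g^{(k)}$ are both nonzero elements of~$C(a)$.
As $\CL$ contains the forms $\pm \langle i, \cdot \rangle$ for $i \in J$, we then have
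$d g^{(k)} \preceq y$ and $d g^{(k)} \notin \{0, y\}$, which is impossible. So all
$\lambda_k \le 1$, and the entries of~$w(y)$ are at most
\[ 2 \|a\|_\infty \le 400 \, D^n \int_0^\infty \exp\Bigl(-\frac{1}{11} \sqrt{r/D}\Bigr) \, dr
     = 96800 \, D^{n+1} \,, \]
as required.

It remains to prove Proposition~\ref{P:short}. A ray of~$C(a)$ can have size close to~$D^n$
only if most of its defining equations have the shape $x_k = D x_j$. We will show that when
$r$ is large, we can exchange one of these equations for another and so obtain a much shorter ray.

Since $\CL$ is invariant under signed permutations of the variables, we can assume that
$0 \le a_0 \le \ldots \le a_n$. Then every $x \in C(a)$ satisfies $0 \le x_0 \le \ldots \le x_n$.

\begin{Definition}
  A form in~$\CL$ is \emph{short} if it is~$\pm x_j$, or if it has coefficients of both signs,
  all of absolute value $\le D-1$. A \emph{link} is a form $x_k - D x_j$ with $j < k$; its
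  \emph{lower end} is~$j$ and its \emph{upper end} is~$k$. The link is \emph{essential} if $j$ is the
  largest index below~$k$ with $D a_j \le a_k$ or the smallest index below~$k$ with $D a_j \ge a_k$.
\end{Definition}

Note that each index is the upper end of at most two essential links.

\begin{Lemma} \label{L:defining}
  The cone $C(a)$ is defined by the inequalities $L \ge 0$, where $L(a) \ge 0$ and $L$ is short
  or, up to sign, an essential link.
\end{Lemma}

\begin{proof}
  The short forms $x_j$ and $x_j - x_k$ for $k < j$ are nonnegative at~$a$. Given their
  inequalities, those for the essential links imply those for all links. Up to sign, any other
  $L \in \CL$ has nonnegative coefficients or equals $D x_j - x_k$ with $k < j$. So it is a positive
  combination of some of the short forms just listed, and $L \ge 0$ follows. If $L(a) = 0$, then the
  forms in this combination vanish at~$a$, and $-L \ge 0$ follows as well.
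\end{proof}

\begin{Definition}
  A \emph{frame} is a set of $n$ linearly independent forms, each of them short or an essential link,
  that have a common nonzero zero in~$C(a)$. It is \emph{optimal} if it contains the largest possible
  number of short forms. We denote this number by~$m$.
\end{Definition}

By Lemma~\ref{L:defining}, every extremal ray of~$C(a)$ gives a frame. Let $\CB$ be an optimal
frame. No two links in~$\CB$ have the same lower end or the same upper end, since otherwise their
difference would be a multiple of a short form, which could replace one of them. So the $n-m$ links
in~$\CB$ arrange the indices $0, \ldots, n$ into $m+1$ increasing paths. We call these \emph{chains};
each has a \emph{bottom} and a \emph{top}, which may coincide. The index~$n$ is a top.

For a linear form~$L$, let $\tilde L$ be the form obtained by eliminating all variables except the
tops by means of the links. That is, we replace $x_j$ by $D^{-l} x_t$ when $j$ lies $l$~steps below
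the top~$t$ of its chain. Let $M$ be the $m \times m$ matrix of the coefficients of the tops other
than~$n$ in the forms~$\tilde L$, where $L$ runs through the short forms in~$\CB$.

Let $g(\CB)$ be the vector of signed maximal minors of the coefficient matrix of~$\CB$. It is a nonzero
integral vector, and we choose its sign so that it lies in~$C(a)$. On the columns that are not tops,
the links form a triangular matrix with diagonal entries~$-D$. Hence
\begin{equation} \label{E:size}
  \|g(\CB)\|_\infty = g(\CB)_n = D^{n-m} \, |\det M| \,.
\end{equation}

\begin{Lemma} \label{L:row}
  If $L$ is a short form involving $s$ variables, then the coefficient vector of~$\tilde L$
  has euclidean norm
  \[ \|\tilde L\| \le D \exp\Bigl(-\frac{s}{32 D}\Bigr) \,. \]
\end{Lemma}

\begin{proof}
  It suffices to show that $\|\tilde L\|^2 \le D^2 - sD/16$. This is clear for $s = 1$.
  Otherwise we write $L = L_+ - L_-$, where $L_+$ and~$L_-$ have positive coefficients and involve
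  disjoint sets of $s_+$ and~$s_-$ variables. Let $P_+$ and~$P_-$ be their coefficient sums, so that
  $P_+ + P_- \le D+1$. We have $\|\tilde L\|^2 \le \|\tilde L_+\|^2 + \|\tilde L_-\|^2$.

  If $s = 2$, then $P_\pm \le D-1$. So $\|\tilde L\|^2 \le 2$ when $D = 2$, and
  $\|\tilde L\|^2 \le (D-1)^2 + 4$ when $D \ge 3$. Both bounds are at most $D^2 - D/8$.

  Now let $s \ge 3$. For $j \neq k$, we have
  $\|\tilde x_j + \tilde x_k\| \le \max\{\sqrt 2, 1 + 1/D\} \le 3/2$. By grouping distinct
  variables in pairs, we obtain
  $\|\tilde L_\pm\| \le P_\pm - \frac12 \lfloor s_\pm/2 \rfloor$, and each of these two upper bounds
  is at least~$1$. Let $\nu = \lfloor s_+/2 \rfloor + \lfloor s_-/2 \rfloor$; then
  $\max\{1, s/4\} \le \nu \le (D+1)/2$. It follows that
  \[ \|\tilde L\|^2 \le \Bigl(D - \frac{\nu}{2}\Bigr)^2 + 1
       \le D^2 - \nu D + \nu \Bigl(\frac{D+1}{8} + 1\Bigr)
       \le D^2 - \frac{\nu D}{4} \le D^2 - \frac{sD}{16} \,. \qedhere \]
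\end{proof}

We now fix an optimal frame~$\CB$. Let $K$ be the sum, over its short forms, of the number of variables
involved; then $m \le K$. By~\eqref{E:size}, Lemma~\ref{L:row} and Hadamard's inequality,
\begin{equation} \label{E:Hadamard}
  \|g(\CB)\|_\infty \le D^n \exp\Bigl(-\frac{K}{32 D}\Bigr) \,.
\end{equation}
This is good enough when $K$ is large. For small~$K$, we use the following exchange step.

\begin{Lemma} \label{L:exchange}
  Let $h \ge 1$ be an integer with $5h(K+1) < r$. Then there is an optimal frame~$\CB'$ with
  \[ \|g(\CB')\|_\infty \le 2 K D^{n-h} \exp\Bigl(-\frac{K}{32 D}\Bigr) \,. \]
\end{Lemma}

\begin{proof}
  We first select a link. At most $n+1-r$ forms in~$\CB$ vanish at~$a$, since they are independent
  and vanish on~$C(a)$. So at least $r-1-m$ links in~$\CB$ do not vanish at~$a$. We call an index
  \emph{marked} if it occurs in a short form of~$\CB$ or is the bottom of a chain. There are at most
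  $K+m+1$ marked indices. We discard a link of~$\CB$ if its lower end~$j$ satisfies one of the following.
  \begin{enumerate}[\upshape(1)]
    \item The index~$j$ is marked or lies at most $h-1$ steps above a marked index in its chain.
    \item The index~$j$ is the lower end of an essential link whose upper end is a bottom.
  \end{enumerate}
  This removes at most $h(K+m+1) + 2(m+1)$ links. Since
  \[ h(K+m+1) + 3(m+1) \le 5h(K+1) < r \,, \]
  there remains a link $L = x_k - D x_j$ in~$\CB$ with $L(a) \neq 0$.

  Next we exchange it. Let $g = g(\CB)$. The common kernel of $\CB \setminus \{L\}$ is a plane
  containing~$g$, and $g_n > 0$. So this plane contains a vector~$\xi$ such that $\xi_n = 0$ and
  $L(\xi)$ is nonzero, of the same sign as~$L(a)$. Every point $g + t\xi$ that lies in~$C(a)$ has all
  its entries between $0$ and~$g_n$. So there is a largest $t \ge 0$ with $g + t\xi \in C(a)$, and one of
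  the inequalities $L' \ge 0$ of Lemma~\ref{L:defining} satisfies $L'(g + t\xi) = 0$ and $L'(\xi) < 0$.
  By the choice of the sign of~$L(\xi)$, we have $L' \neq \pm L$. Replacing $L$ by~$\pm L'$, we obtain
  a frame~$\CB'$. Since $\CB$ is optimal, $\pm L'$ is not short. So it is an essential link, and $\CB'$
  is an optimal frame with the same short forms as~$\CB$.

  The upper end of the new link is not the upper end of another link in~$\CB'$, so it is $k$ or a
  bottom for~$\CB$. Its lower end cannot be~$j$: in the first case we would have $L' = \pm L$, and the
  second case is excluded by~(2). Therefore $j$ is a top for~$\CB'$. As $j < k \le n$, it gives a column
  of the matrix~$M'$ associated to~$\CB'$.

  By~(1), $j$ and the $h-1$ indices directly below it in its chain are unmarked, and the links between
  them belong to~$\CB'$. So an index in the $\CB'$-chain of~$j$ that occurs in one of our short forms lies
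  at least $h$~steps below~$j$. The positive coefficients of a short form have sum at most~$D$, and
  similarly for the negative ones. Hence all entries in this column of~$M'$ have absolute value
  at most~$D^{1-h}$. We expand $\det M'$ along the column and estimate the cofactors using
  Lemma~\ref{L:row} and Hadamard's inequality. As a short form involves at most $d$~variables, this gives
  \[ |\det M'| \le m D^{1-h} \cdot D^{m-1} \exp\Bigl(-\frac{K-d}{32 D}\Bigr)
               \le 2 K D^{m-h} \exp\Bigl(-\frac{K}{32 D}\Bigr) \,. \]
  The claim follows from~\eqref{E:size}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:short}]
  Let $h \ge 0$ be the integer such that
  \[ 5h(K+1) < r \le 5(h+1)(K+1) \,. \]
  We take $g = g(\CB)$ if $h = 0$, and $g = g(\CB')$ as in Lemma~\ref{L:exchange} if $h \ge 1$.
  We have $K \exp(-K/(64D)) \le 24 D$, and $D^{1-h} \le 2^{1-h}$ for $h \ge 1$. So
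  \eqref{E:Hadamard} and Lemma~\ref{L:exchange} show that in both cases
  \[ \|g\|_\infty \le 96 \, D^n \, 2^{-h} \exp\Bigl(-\frac{K}{64 D}\Bigr)
       \le 200 \, D^n \exp\Bigl(-(h+1) \log 2 - \frac{K+1}{64 D}\Bigr) \,. \]
  Finally, by the inequality between the arithmetic and geometric means,
  \[ (h+1) \log 2 + \frac{K+1}{64 D} \ge \frac14 \sqrt{\frac{r \log 2}{5 D}}
       \ge \frac{1}{11} \sqrt{r/D} \,. \qedhere \]
\end{proof}

This completes the proof of Theorem~\ref{ThmDeg}.

\medskip

By Theorems \ref{ThmDim} and~\ref{ThmDeg}, the ratio $b(n,d)/(d-1)^{n-1}$ stays between two positive
constants when either one of $n$ and $d \ge 2$ is fixed. Our estimates leave the following open.

\begin{Question} \label{Q:uniform}
  Can these constants be chosen independently of both $n$ and~$d$?
\end{Question}

\end{document}
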